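\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jlim}{\J\text{-}\lim\nolimits}
\newcommand{\Jsup}{\J\text{-}\limsup\nolimits}

\title[The range of the ideal Silverman--Toeplitz theorem]
{The exact range of the ideal Silverman--Toeplitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
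Let $\I,\J$ be ideals on the nonnegative integers, and let $A$ be a matrix of
possibly unbounded linear operators between Banach spaces. Leonetti determined when
$\Jlim A\bm{x}=T(\I\text{-}\lim\bm{x})$ for all [bounded] $\I$-convergent sequences
$\bm{x}$, assuming that $\J$ is strongly selective. We solve this problem for every
$P^-$-ideal $\J$, hence for all $P$-ideals and all $F_{\sigma\delta}$-ideals, in terms of
the row sums, the columns, and the finite submatrices of $A$. For every other ideal $\J$,
we prove that no theorem of this form exists. As an application, we characterize the
matrices which map all statistically convergent sequences to statistically convergent
sequences. We also identify the ideals for which the classical conditions on the norms of
single rows remain valid. This answers the three closing questions of Leonetti's paper.
\end{abstract}

\maketitle

\section{Introduction}

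By the Silverman--Toeplitz theorem, a real matrix preserves the limits of convergent
sequences exactly when its rows are uniformly bounded in $\ell_1$, its row sums tend to
$1$, and its columns tend to $0$. Robinson \cite{Rob} extended this to matrices of
possibly unbounded linear operators. Matrix maps into the bounded statistically convergent
sequences were studied by Kolk \cite{Kolk}, among others. Connor and Leonetti \cite{CL}
treated real matrices and bounded sequences, with convergence along an ideal $\I$ in the
domain and along an ideal $\J$ in the codomain.

Leonetti \cite{L} brought these results into a single statement, recalled in
Theorem~\ref{thm:old} below. It has two limitations. First, unless the transformed
sequences are required to be bounded, $\J$ has to be strongly selective. This excludes
statistical convergence and the summable ideal. Second, one of its conditions is itself
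the membership in a matrix class. Apart from special matrices, it is translated into a
condition on the entries only for countably generated $\J$, under further assumptions on
the rows and columns.

Our purpose is to remove both limitations as far as this can be done. The uniform
boundedness principle fails for most ideals \cite{DV}, so the norms of single rows cannot
be controlled. We measure instead how large many rows can be made \emph{by the same
sequence}. This gives a Silverman--Toeplitz theorem for every $\I$ and every $P^-$-ideal
$\J$ (Theorem~\ref{thm:main}). The hypothesis on $\J$ is optimal, and not only for our
choice of conditions (Theorem~\ref{thm:sharp}).

We then answer the questions in \cite[Section 6]{L}. The matrices which preserve
statistical convergence are described by Theorems~\ref{thm:cons} and~\ref{thm:stat}. The
ideals for which the sliding hump theorem of \cite{L} and the Lorentz--Macphail theorem
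hold are found in Theorem~\ref{thm:questions}. All these results are proved in
Section~\ref{sec:proofs}.

\section{Notations and Main Results}

Ideals on the set $\omega$ of nonnegative integers are proper and contain the family
$\Fin$ of finite sets. We write $\J^\star$ for the dual filter of $\J$, and $\J^+$ for
the family of sets not in $\J$. The ideal of sets of asymptotic density zero is $\Z$. For
$E\subseteq\omega$, put $E_{\ge k}:=E\setminus[0,k)$.

Throughout, $X,Y$ are nonzero real Banach spaces, $B_X$ and $S_X$ are the closed unit
ball and the unit sphere of $X$, and $T$ and the entries of $A=(A_{n,k})$ are linear maps
from $X$ to $Y$, not necessarily bounded. The space of $\I$-convergent sequences in $X$
is $c(X,\I)$, and $c_0(X,\I)$ consists of those with $\I$-limit $0$. A superscript $b$
restricts to bounded sequences, $c_0(X):=c_0(X,\Fin)$, and
$\|\bm{x}\|:=\sup_k\|x_k\|$. We write $\bm{x}\in\dom(A)$ if all the series
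$A_n\bm{x}:=\sum_kA_{n,k}x_k$ converge in norm, and then $A\bm{x}:=(A_n\bm{x})$.

We study the identity
\begin{equation}\label{eq:reg}
\bm{x}\in\dom(A)\quad\text{and}\quad \Jlim A\bm{x}=T(\I\text{-}\lim\bm{x}).
\end{equation}
The matrix $A$ has property (UU) if \eqref{eq:reg} holds for all $\bm{x}\in c(X,\I)$,
and property (BU) if it holds for all $\bm{x}\in c^b(X,\I)$. It has property (BB), or is
\emph{$(\I,\J)$-regular with respect to $T$}, if it has (BU) and $A\bm{x}$ is bounded
for all $\bm{x}\in c^b(X,\I)$. The letters record whether the sequences in the domain and
in the codomain are bounded or possibly unbounded.

\begin{defi}
Let $\mathscr{B}(E)$ be the set of finitely supported sequences in $B_X$ with support
contained in $E$. For finite $F\subseteq\omega$, the \emph{joint group norm} is
$$
\|A_{F,E}\|:=\sup_{\bm{x}\in\mathscr{B}(E)}\ \min_{n\in F}\|A_n\bm{x}\|\in[0,\infty],
$$
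where $\min\emptyset=\infty$. For $F=\{n\}$ this is the usual group norm $\|A_{n,E}\|$,
written $\|A_{n,\ge k}\|$ if $E=\omega_{\ge k}$. For $n\in\omega$ and infinite
$S\subseteq\omega$, define
$$
\rho(n,E):=\lim_k\|A_{n,E_{\ge k}}\|
\quad\text{and}\quad
\nu(S,E):=\lim_k\lim_m\lim_p\|A_{S\cap[m,p],\,E_{\ge k}}\|.
$$
\end{defi}

These limits exist, because the last norm decreases with $p$ and $k$ and increases with
$m$. They depend only on the finite submatrices of $A$ and involve no ideal. For a real
matrix with summable rows and $F\ne\emptyset$, the minimax theorem gives
$$
\|A_{F,E}\|=\max_{\xi\in\{-1,1\}^F}\ \min_{\lambda}\
\sum_{k\in E}\Big|\sum_{n\in F}\lambda_n\xi_na_{n,k}\Big|,
$$
where $\lambda$ runs over the probability vectors on $F$.

We keep the labels of \cite{L} for the following conditions:
\begin{itemize}[leftmargin=4em]
\item[(T1)] $\sup_n\|A_{n,\ge k_0}\|<\infty$ for some $k_0$;
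\item[(T1$^\flat$)] $\rho(n,\omega)<\infty$ for all $n$, and
$\sup_{n\in J_0}\|A_{n,\ge k_0}\|<\infty$ for some $k_0$ and $J_0\in\J^\star$;
\item[(T2)] $\sup_n\|A_{n,k}x\|<\infty$ for all $x\in X$ and $k<k_0$, with $k_0$ as in (T1);
\item[(T3)] $c^b(X,\I)\subseteq\dom(A)$;
\item[(T4)] for all $x\in X$, the series $\sum_kA_{n,k}x$ converge and
$\Jlim_n\sum_kA_{n,k}x=Tx$;
\item[(T5)] $\bm{x}\in\dom(A)$ and $\Jlim A\bm{x}=0$ for all bounded $\bm{x}$ whose
support is in $\I$.
\end{itemize}
Dropping the boundedness of the sequences in (T3) and (T5) gives (T3$^\sharp$) and
(T5$^\sharp$).

\begin{thm}[{\cite[Theorems 2.5, 2.14, and 2.21]{L}}]\label{thm:old}
Let $\I,\J$ be ideals on $\omega$.
\begin{enumerate}
\item \textup{(BB)} is equivalent to \textup{(T1)--(T5)}.
\item If $\J$ is strongly selective, then \textup{(BU)} is equivalent to
\textup{(T1$^\flat$), (T3), (T4), (T5)}, and \textup{(UU)} is equivalent to
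\textup{(T1$^\flat$), (T3$^\sharp$), (T4), (T5$^\sharp$)}.
\end{enumerate}
\end{thm}

We need the following classes of ideals, see \cite{DV,FKL,HMTU}. An ideal $\J$ is:
\begin{itemize}
\item $P^-$ if, for every $S\in\J^+$ and every sequence $(J_j)$ in $\J$, there is
$S'\subseteq S$ in $\J^+$ with all $S'\cap J_j$ finite;
\item $P^+$ if, for every decreasing sequence $(S_j)$ in $\J^+$, there is $S\in\J^+$
with all $S\setminus S_j$ finite;
\item \emph{rapid$^+$} if, for every $S\in\J^+$ and every strictly increasing
$h:\omega\to\omega$, there is $\{s_0<s_1<\cdots\}\subseteq S$ in $\J^+$ with
$s_i\ge h(i)$ for all $i$;
\item \emph{weakly selective} if every $f:S\to\omega$ with $S\in\J^+$ and fibers in $\J$
is injective on some set in $\J^+$;
\item \emph{tall} if every infinite set contains an infinite member of $\J$.
\end{itemize}
Strongly selective ideals have the first four properties. The class $P^-$ is much larger.
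It plainly contains all $P^+$-ideals and all $P$-ideals, and it also contains all
$F_{\sigma\delta}$-ideals \cite{HMTU,LR}. In particular it contains $\Z$, the summable
ideal, and the ideal of sets of Banach density zero. The basic example outside this class
is $\Fin\times\Fin$.

\subsection{The general case}

Let $R_n:=\{k:A_{n,k}\neq0\}$ be the support of the $n$th row, and put
$r_E(n):=\sup((R_n\cap E)\cup\{0\})$. Our conditions are:
\begin{itemize}[leftmargin=4em]
\item[(U0)] $\Jlim_nA_{n,k}x=0$ for all $k\in\omega$ and $x\in X$;
\item[(U1)] $\rho(n,\omega)<\infty$ and $\nu(S,\omega)<\infty$ for all $n\in\omega$ and
$S\in\J^+$;
\item[(U2)] $\rho(n,E)=0$ and $\nu(S,E)=0$ for all $n\in\omega$, $S\in\J^+$, and $E\in\I$;
\item[(U2$^\sharp$)] for all $E\in\I$, the function $r_E$ takes finite values and does
not tend to infinity along any $S\in\J^+$.
\end{itemize}

\begin{thm}\label{thm:main}
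Let $\I$ be an ideal and $\J$ be a $P^-$-ideal. Then\textup{:}
\begin{enumerate}
\item $A$ has \textup{(BU)} if and only if \textup{(T4), (U0), (U1), (U2)} hold\textup{;}
\item $A$ has \textup{(UU)} if and only if \textup{(T4), (U0), (U1), (U2$^\sharp$)}
hold\textup{;}
\item $A$ has \textup{(BB)} if and only if \textup{(T1), (T2), (T4), (U0), (U2)} hold.
\end{enumerate}
Moreover, \textup{(T5)} is equivalent to \textup{(U0)} and \textup{(U2)}, while
\textup{(T5$^\sharp$)} is equivalent to \textup{(U0)} and \textup{(U2$^\sharp$)}.
\end{thm}

Thus Theorem~\ref{thm:old}(ii) holds for all $P^-$-ideals once (T1$^\flat$) is replaced
by (U1). In addition, in all three cases the matrix classes give way to conditions on
columns and finite submatrices. Neither improvement is possible for any other ideal.

\begin{thm}\label{thm:sharp}
Suppose that $\J$ is not a $P^-$-ideal, and let $T=0$.
\begin{enumerate}
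\item There are a real matrix $A$ and an ideal $\I$ such that $A$ has \textup{(UU)} for
the pair $(\Fin,\J)$, while for the pair $(\I,\J)$ it satisfies \textup{(T3$^\sharp$),
(T4), (T5$^\sharp$)} and fails \textup{(BU)}.
\item Let $\I\neq\Fin$, $X=c_0\oplus_\infty c$, and $Y=\mathbf{R}$. There are matrices
$A,B$ satisfying \textup{(T1)--(T4)} and \textup{(U0)} such that $A$ has \textup{(BB)}
and \textup{(UU)}, $B$ fails \textup{(BU)}, and for every $N$ there is a surjective
linear isometry $W_N$ of $X$ with $B_{n,k}=A_{n,k}W_N$ for all $n\le N$ and $k\in\omega$.
\end{enumerate}
\end{thm}

By (i), no condition whatsoever on $(A,T,\J)$ can take the place of (T1$^\flat$) in
Theorem~\ref{thm:old}(ii): if it is necessary for $(\Fin,\J)$, then it is not sufficient
for $(\I,\J)$. By (ii), no isometric invariants of finite sets of rows can take the place
of (U2) or (U2$^\sharp$), even in the bounded case and even if they depend on $\I$.

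When $\I$ is tall, we can also treat matrices which need not preserve limits.

\begin{thm}\label{thm:cons}
Let $\I$ be a tall ideal and $\J$ be a $P^-$-ideal. Then $A$ maps $c(X,\I)$ into
$c(Y,\J)$ if and only if there are linear maps $T,L_0,L_1,\ldots:X\to Y$, with $L_k=0$
for all large $k$, such that $(A_{n,k}-L_k)$ has \textup{(UU)} with respect to $T$. In
that case $L_kx=\Jlim_nA_{n,k}x$.
\end{thm}

\subsection{Analytic $P$-ideals and statistical convergence}

A lower semicontinuous submeasure is a monotone subadditive map
$\varphi:\mathcal{P}(\omega)\to[0,\infty]$ which is finite on singletons and satisfies
$\varphi(\emptyset)=0$ and $\varphi(S)=\lim_p\varphi(S\cap[0,p])$. By \cite{Sol}, every
analytic $P$-ideal equals
$\mathrm{Exh}(\varphi):=\{S:\lim_m\varphi(S_{\ge m})=0\}$ for such a $\varphi$. Adding
$\sum_{n\in S}2^{-n}$ to $\varphi(S)$, we may assume that $\varphi(\{n\})>0$ for all $n$.
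Put
$$
\Phi(E,t):=\sup_{\bm{x}\in\mathscr{B}(E)}\varphi(\{n:\|A_n\bm{x}\|>t\})
\quad\text{and}\quad
\Gamma(E):=\{n:R_n\cap E\neq\emptyset\}.
$$
For these ideals the quantifier over $\J^+$ can be eliminated. What remains is an
equicontinuity in submeasure, in the spirit of Banach's principle:
\begin{itemize}[leftmargin=4em]
\item[(P1)] $\lim_k\Phi(\omega_{\ge k},k)=0$;
\item[(P2)] $\lim_k\Phi(E_{\ge k},t)=0$ for all $E\in\I$ and $t>0$;
\item[(P2$^\sharp$)] $\lim_k\varphi(\Gamma(E_{\ge k}))=0$ for all $E\in\I$.
\end{itemize}

\begin{thm}\label{thm:exh}
Let $\J=\mathrm{Exh}(\varphi)$, with $\varphi$ as above. Then
Theorem~\ref{thm:main}\textup{(i)--(iii)} holds with \textup{(P1), (P2), (P2$^\sharp$)}
in place of \textup{(U1), (U2), (U2$^\sharp$)}.
\end{thm}

We have $\Z=\mathrm{Exh}(\psi)$, where $\psi(S):=\sup_{N\ge1}|S\cap[0,N)|/N$. For
positive integers $r,M,N$, let
$$
\sigma(r,M,N):=\sum_{k\ge M}\ \max_{x\in B_X}
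\big|\{n<N:|R_n|\le r\text{ and }\|A_{n,k}x\|>M\}\big|.
$$

\begin{thm}\label{thm:stat}
Let $\I=\J=\Z$. Then $A$ has \textup{(UU)} if and only if \textup{(T4)} and
\textup{(U0)} hold, together with\textup{:}
\begin{itemize}[leftmargin=4em]
\item[\textup{(Z1)}] for every $\eps>0$ there is $\delta>0$ such that
$\psi(\Gamma(E))\le\eps$ for all finite $E$ with $\psi(E)\le\delta$\textup{;}
\item[\textup{(Z2)}] $\lim_M\sup_N\sigma(r,M,N)/N=0$ for all $r$.
\end{itemize}
In that case every row has finite support and
\begin{equation}\label{eq:tight}
\lim_r\psi(\{n:|R_n|>r\})=0.
\end{equation}
If $\dim X<\infty$, then \textup{(Z2)} can be replaced by\textup{:}
\begin{itemize}[leftmargin=4em]
\item[\textup{(Z2$'$)}] $\lim_M\psi(\{n:\sum_k\|A_{n,k}\|>M\})=0$.
\end{itemize}
\end{thm}

Since $\Z$ is tall, Theorems~\ref{thm:cons} and~\ref{thm:stat} characterize the matrix
class $(c(X,\Z),c(Y,\Z))$, as requested in \cite[Section 6]{L}.

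\begin{example}
Condition (Z2$'$) is not necessary in infinite dimension. Take $X=\ell_1$,
$Y=\mathbf{R}$, $T=0$, and $A_n\bm{x}:=n^{1/4}x_{\lfloor\sqrt n\rfloor}(n)$. The columns
are finitely supported, and $\psi(\Gamma(E))\le8\psi(E)$. For $x\in B_X$, at most
$N^{1/4}/t$ integers $n<N$ satisfy $n^{1/4}|x(n)|>t$. This gives (T4) and
$\sigma(r,M,N)\le 2N/M$. So $A$ has (UU), although the norms of its rows tend to infinity.
\end{example}

\subsection{Conditions on single rows}

We now determine when joint group norms can be avoided. The class in the next theorem is
the one found by De Bondt and Vernaeve \cite{DV} for the uniform boundedness principle
for bounded operators.

\begin{thm}\label{thm:flat}
The two equivalences in Theorem~\ref{thm:old}\textup{(ii)} hold for all $X,Y,T,\I$ if and
only if $\J$ is a rapid$^+$ $P^+$-ideal. Otherwise both fail already for
$X=Y=\mathbf{R}$ and $\I=\Fin$.
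\end{thm}

This class is strictly larger than that of strongly selective ideals. Split $\omega$ into
intervals $D_j$ of length $j+1$, and let
$\mathcal{ED}_{\mathrm{fin}}:=\{S:\sup_j|S\cap D_j|<\infty\}$. Choosing larger and larger
subsets of intervals which lie far apart, one sees that this ideal is rapid$^+$ and
$P^+$. The partition $(D_j)$ shows that it is not weakly selective.

Next, consider the following conditions from \cite{L}:
\begin{itemize}[leftmargin=4em]
\item[(T3$^\natural$)] $\rho(n,\omega)=0$ for all $n$;
\item[(T6)] $\Jlim_n\|A_{n,E}\|=0$ for all $E\in\I$;
\item[(T6$^\flat$)] $\Jlim_n\|A_{n,k}\|=0$ for all $k$.
\end{itemize}
By \cite[Theorem 2.9]{L}, conditions (BB), (T3$^\natural$), and (T6$^\flat$) imply (T6)
if $\J$ is countably generated.

\begin{thm}\label{thm:T6}
If $\J$ is weakly selective, then \textup{(T5)} and \textup{(T6$^\flat$)} imply
\textup{(T6)}. If $\J$ is not weakly selective and $\I\ne\Fin$, then some matrix with
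$X=\ell_1$, $Y=\mathbf{R}$, and $T=0$ satisfies \textup{(BB), (T3$^\natural$),
(T6$^\flat$)} and fails \textup{(T6)}.
\end{thm}

For real matrices, the first assertion follows from the Schur theorem for filters of
Avil\'es, Cascales, Kadets, and Leonov \cite{ACKL}.

Finally, \cite{L} asks whether two of its tools hold for, and characterize, the rapid$^+$
$P^+$-ideals. They are (SH) below, proved in \cite[Theorem 4.1]{L} for countably
generated ideals, and the version (LM) of a theorem of Lorentz and Macphail \cite{LM},
proved in \cite[Theorem 3.6]{L} for strongly selective ideals. Both are meant for all
$X,Y$.
\begin{itemize}[leftmargin=4em]
\item[(SH)] If $A$ satisfies (T1$^\flat$), (T3$^\natural$), and (T6$^\flat$), then there
is a sequence $\bm{x}$ in $S_X$ with $\Jsup_n\|A_n\bm{x}\|=\Jsup_n\|A_{n,\omega}\|$.
\item[(LM)] Let $(M_n)$ be a decreasing sequence of closed subspaces of $X$, and let
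$T_n:X\to Y$ be linear and bounded on $M_n$. If $\Jsup_n\|T_nx\|<\infty$ for all
$x\in X$, then $\{n:T_n\text{ is unbounded on }M_j\}\in\J$ for some $j$.
\end{itemize}

\begin{thm}\label{thm:questions}
Let $\J$ be an ideal on $\omega$.
\begin{enumerate}
\item \textup{(SH)} holds if and only if, for every decreasing sequence $(S_j)$ in $\J^+$,
every $f:S_0\to\omega$ with fibers in $\J$ is injective on a set $S$ such that
$S\cap S_j\in\J^+$ for all $j$.
\item \textup{(LM)} holds if and only if $\J$ is a $P^+$-ideal.
\end{enumerate}
In particular, \textup{(SH)} fails for the rapid$^+$ $P^+$-ideal
$\mathcal{ED}_{\mathrm{fin}}$, and it holds for the ideal $\emptyset\times\Fin$ of
subsets of $\omega^2$ with finite vertical sections, which is not $P^+$.
\end{thm}

\section{Preliminaries}

Truncating a sequence $\bm{x}\in\dom(A)$ supported on $E$, we see that, for $\delta>0$
and finite $F$,
\begin{equation}\label{eq:trunc}
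\|\bm{x}\|\le\delta\quad\Longrightarrow\quad
\min\nolimits_{n\in F}\|A_n\bm{x}\|\le\delta\,\|A_{F,E}\|.
\end{equation}
Our first lemma is classical, cf.\ \cite[Chapter 3]{Mad}.

\begin{lem}\label{lem:rows}
Fix $n\in\omega$ and $E\subseteq\omega$. The series $\sum_kA_{n,k}x_k$ converges\textup{:}
\begin{enumerate}
\item for all $\bm{x}\in c_0(X)$ if and only if $\rho(n,\omega)<\infty$\textup{;}
\item for all bounded $\bm{x}$ supported on $E$ if and only if $\rho(n,E)=0$\textup{;}
\item for all $\bm{x}$ supported on $E$ if and only if $r_E(n)<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions are sufficient by the Cauchy criterion. If one of them fails, there are
$\eps>0$ and sequences $\bm{u}^j$ with successive finite supports such that
$\|A_n\bm{u}^j\|\ge\eps$. We can take $\|\bm{u}^j\|\le2^{-j}$ in case (i),
$\bm{u}^j\in\mathscr{B}(E)$ in case (ii), and $\bm{u}^j$ supported on $E$ in case (iii).
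The series then diverges for $\bm{x}=\sum_j\bm{u}^j$.
\end{proof}

\begin{lem}\label{lem:supp}
If $r_E$ takes finite values and tends to infinity along an infinite set $S$, then
$\lim_{n\in S}\|A_n\bm{x}\|=\infty$ for some $\bm{x}$ supported on $E$.
\end{lem}
\begin{proof}
Put $x_0:=0$, and suppose that $x_0,\ldots,x_{k-1}$ have been chosen. The set
$F_k:=\{n\in S:r_E(n)=k\}$ is finite. If it is empty, put $x_k:=0$. Otherwise $k\in E$
and, since $X$ is not a finite union of proper subspaces, some $z\in X$ satisfies
$A_{n,k}z\ne0$ for all $n\in F_k$. Let $x_k$ be a multiple of $z$ so large that
$\|\sum_{l\le k}A_{n,l}x_l\|\ge k$ for all $n\in F_k$. Then $\|A_n\bm{x}\|\ge r_E(n)$ on
$S$.
\end{proof}

The next lemma is a weak form of Ball's plank theorem \cite{Ball} which allows infinite
norms.

\begin{lem}\label{lem:plank}
Let $T_i:V\to Y$ be finitely many linear maps on a normed space $V$. Let
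$\theta,\lambda_i>0$ satisfy $\sum_i\lambda_i\le1$ and
$\theta/\lambda_i^2<\|T_i\|\le\infty$. Then some $z\in B_V$ satisfies $\|T_iz\|\ge\theta$
for all $i$.
\end{lem}
\begin{proof}
Pick $z_i\in B_V$ with $\|T_iz_i\|>\theta/\lambda_i^2$, and let
$z:=\sum_i\lambda_i\xi_iz_i$, with the $\xi_i$ independent and uniform on $[-1,1]$. When
the other variables are fixed, the values of $\xi_i$ for which $\|T_iz\|<\theta$ lie in
an interval of length $2\theta/(\lambda_i\|T_iz_i\|)<2\lambda_i$. So this event has
probability less than $\lambda_i$, and with positive probability none of these events
occurs.
\end{proof}

\begin{lem}\label{lem:P}
Let $\J$ be an ideal on $\omega$.
\begin{enumerate}
\item If $\J$ is $P^-$, $S\in\J^+$, and countably many sequences in $c_0(Y,\J)$ are
given, then they all tend to $0$ along a single set $S'\subseteq S$ in $\J^+$.
\item If $\J$ is not $P^+$, there is $f:S\to\omega$ such that $f(n)<n$ on $S$,
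$\{n\in S:f(n)\ge j\}\in\J^+$ for all $j$, and every set on which $f$ is finite-to-one
belongs to $\J$.
\item If $\J$ is not $P^-$, there is such an $f$ with all fibers in $\J$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply the definition to the sets on which one of the sequences has norm greater
than $2^{-i}$, $i\in\omega$. For (ii), let $(S_j)$ witness the failure of $P^+$. We may
assume $S_j\cap[0,j]=\emptyset$. Take $S:=S_0$ and $f(n):=\max\{j:n\in S_j\}$. For (iii),
let $G\in\J^+$ and $(J_j)$ witness the failure of $P^-$, and do the same with
$S_j:=G\setminus([0,j]\cup J_0\cup\cdots\cup J_j)$.
\end{proof}

\section{Key tools}

In the usual sliding hump argument each hump serves one row, and selectivity is needed to
make the set of chosen rows belong to $\J^+$. Here each hump serves a whole interval of
rows. We prepare in advance all the humps that may be needed, so that the ideal is used
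only once. The final splitting into residue classes is a familiar device for filters,
cf.\ \cite{ACKL,Laf}.

\begin{thm}\label{thm:hump}
Let $\J$ be a $P^-$-ideal, let $A$ satisfy \textup{(U0)}, and fix $S\in\J^+$.
\begin{enumerate}
\item If $\rho(n,E)=0$ for all $n$ and $\nu(S,E)>t>0$, then there are $S'\in\J^+$ and a
sequence $\bm{x}$ in $B_X$, supported on $E$, such that
$\liminf_{n\in S'}\|A_n\bm{x}\|\ge t$.
\item If $\rho(n,\omega)<\infty$ for all $n$ and $\nu(S,\omega)=\infty$, then there are
$S'\in\J^+$ and $\bm{x}\in c_0(X)$ such that $\lim_{n\in S'}\|A_n\bm{x}\|=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Set $\delta_j:=1$ and $t_j:=t$ in case (i). Set $E:=\omega$, $\delta_j:=2^{-j}$, and
$t_j:=j$ in case (ii). We claim that there are integers $m(j)$ and sequences
$\bm{u}^{j,p}\in\mathscr{B}(E_{\ge j})$, for $j,p\in\omega$, such that
$\|\bm{u}^{j,p}\|\le\delta_j$ and
\begin{equation}\label{eq:humps}
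\|A_n\bm{u}^{j,p}\|\le2^{-j}\ \text{ if }n\le j,
\qquad
\|A_n\bm{u}^{j,p}\|\ge t_j\ \text{ if }n\in S\cap[m(j),p].
\end{equation}
In case (i), choose $k\ge j$ with $\|A_{n,E_{\ge k}}\|\le2^{-j}$ for all $n\le j$. Since
$\nu(S,E)>t$, there is $m(j)$ such that $\|A_{S\cap[m(j),p],E_{\ge k}}\|>t$ for all $p$.
Let $\bm{u}^{j,p}\in\mathscr{B}(E_{\ge k})$ witness this inequality. In case (ii), choose
$k\ge j$ with $C:=\max_{n\le j}\|A_{n,\ge k}\|<\infty$, and put $\eps:=2^{-j}/(1+C)$.
There is $m(j)$ such that $\|A_{S\cap[m(j),p],\omega_{\ge k}}\|>j/\eps$ for all $p$. Let
$\bm{u}^{j,p}$ be $\eps$ times a witness. This proves the claim.

By (U0) and Lemma~\ref{lem:P}(i), there is $S_0\subseteq S$ in $\J^+$ along which
$A_n\bm{u}^{j,p}\to0$ for all $j,p$. We now choose $0=n_0<n_1<\cdots$, and write
$\bm{v}^l:=\bm{u}^{n_l,n_{l+2}}$. When $n_i$ is to be chosen, the sequences $\bm{v}^l$
with $l\le i-3$ are already known. So we can take $n_i\ge m(n_{i-1})$ so large that they
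are all supported on $[0,n_i)$ and
\begin{equation}\label{eq:heads}
\sum\nolimits_{l\le i-3}\|A_n\bm{v}^l\|\le2^{-i}
\quad\text{for all }n\in S_0\text{ with }n\ge n_i.
\end{equation}
For at least one residue class $Q\subseteq\omega$ modulo $3$, the set
$$
S':=S_0\cap\bigcup\nolimits_{i\in Q}[n_{i+1},n_{i+2})
$$
is in $\J^+$. Put $\bm{x}:=\sum_{l\in Q}\bm{v}^l$. As $\bm{v}^l$ is supported on
$E\cap[n_l,n_{l+3})$, the summands have successive supports. Hence $\bm{x}$ is of the
required kind, and $\bm{x}\in\dom(A)$ by Lemma~\ref{lem:rows}. In particular,
$A_n\bm{x}=\sum_{l\in Q}A_n\bm{v}^l$. For $i\in Q$ and
$n\in S_0\cap[n_{i+1},n_{i+2})$, \eqref{eq:humps} and \eqref{eq:heads} give
$$
\|A_n\bm{x}\|\ge t_{n_i}-2^{-i}-\sum\nolimits_{l\ge i+3}2^{-n_l}\ge t_{n_i}-2^{1-i},
$$
which proves both assertions.
\end{proof}

The next lemma works in the opposite direction.

\begin{lem}\label{lem:converse}
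Let $\J$ be a $P^-$-ideal, and let $\bm{x}\in\dom(A)$ satisfy
$A\bm{x}\notin c_0(Y,\J)$. For each $j$, let $\delta_j>0$ and let $\bm{y}^j\in\dom(A)$ be
supported on $E_{\ge j}$, with $\|\bm{y}^j\|\le\delta_j$ and
$\Jlim A(\bm{x}-\bm{y}^j)=0$. Then $\nu(S,E)\ge\limsup_j\eps/\delta_j$ for some $\eps>0$
and $S\in\J^+$.
\end{lem}
\begin{proof}
Choose $\eps>0$ with $\{n:\|A_n\bm{x}\|>2\eps\}\in\J^+$. By Lemma~\ref{lem:P}(i), this
set contains some $S\in\J^+$ along which $A_n(\bm{x}-\bm{y}^j)\to0$ for all $j$. Given
$j$, there is $m$ such that $\|A_n\bm{y}^j\|>\eps$ on $S_{\ge m}$. By \eqref{eq:trunc},
$\|A_{S\cap[m,p],E_{\ge j}}\|\ge\eps/\delta_j$ for all $p$. Let $p$, $m$, and $j$ tend to
infinity, in this order.
\end{proof}

Lastly, we record a sliding hump lemma for single rows. It follows the pattern of
\cite{ACKL} and \cite[Theorem 4.1]{L}, but involves two ideals.

\begin{lem}\label{lem:single}
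Let $\J\subseteq\K$ be ideals such that every map from a set in $\K^+$ to $\omega$, with
fibers in $\J$, is injective on a set in $\K^+$. Let $A$ satisfy \textup{(T3$^\natural$)}
and \textup{(T6$^\flat$)}. Then, for every $S\in\K^+$, there are $S'\subseteq S$ in
$\K^+$ and a sequence $\bm{x}$ in $S_X$ such that
$$
\|A_n\bm{x}\|\ge\min\{n,\|A_{n,\omega}\|\}-o(1)\quad\text{as }n\to\infty\text{ in }S'.
$$
\end{lem}
\begin{proof}
Let $a(n)$ be the largest $j\le n$ with $\sum_{k<j}\|A_{n,k}\|\le2^{-j}$, and choose
$b(n)>n$ with $\|A_{n,\ge b(n)}\|\le2^{-n}$. With $K_n:=[a(n),b(n))$, we have
$\|A_{n,\omega\setminus K_n}\|\le\eps_n:=2^{-a(n)}+2^{-n}$. The fibers of $a$ are in $\J$
by (T6$^\flat$). So $a$ is injective on some $S_1\subseteq S$ in $\K^+$, and
$\eps_n\to0$ along $S_1$.

Choose $0=n_0<n_1<\cdots$ such that $b(n)\le n_{i+1}$ whenever $n\in S_1$ and $a(n)<n_i$.
For $n\in S_1$, put $g(n):=i$ if $a(n)\in[n_i,n_{i+1})$, so that
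$K_n\subseteq[n_i,n_{i+2})$. Since $g$ is finite-to-one, it is injective and of constant
parity on some $S'\in\K^+$. The sets $K_n$ with $n\in S'$ are then pairwise disjoint. By
convexity, the group norm over $K_n$ can be computed with unit vectors. So we can choose
$\bm{x}$ in $S_X$ with
$\|\sum_{k\in K_n}A_{n,k}x_k\|\ge\min\{n,\|A_{n,\omega}\|\}-2\eps_n$ for all $n\in S'$.
The remaining terms of $A_n\bm{x}$ contribute at most $\eps_n$.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the last assertion. Condition (T5) contains (U0), and it implies (U2) by
Lemma~\ref{lem:rows}(ii) and Theorem~\ref{thm:hump}(i). Conversely, assume (U0) and (U2),
and let $\bm{x}$ be bounded and supported on $E\in\I$. Then $\bm{x}\in\dom(A)$ by
Lemma~\ref{lem:rows}(ii). If $A\bm{x}\notin c_0(Y,\J)$, then Lemma~\ref{lem:converse},
with $\bm{y}^j:=\bm{x}\bm{1}_{\omega_{\ge j}}$ and $\delta_j:=\|\bm{x}\|+1$, contradicts
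(U2).

Likewise, (T5$^\sharp$) contains (U0), and it implies (U2$^\sharp$) by
Lemmas~\ref{lem:rows}(iii) and~\ref{lem:supp}. Conversely, assume (U0) and
(U2$^\sharp$), and let $\bm{x}$ be supported on $E\in\I$. Then $\bm{x}\in\dom(A)$.
Suppose that $S:=\{n:\|A_n\bm{x}\|>\eps\}\in\J^+$ for some $\eps>0$. For every $j$,
$$
\{n\in S:r_E(n)\le j\}\subseteq
\Big\{n:\Big\|\sum\nolimits_{k\le j}A_{n,k}x_k\Big\|>\eps\Big\}\in\J.
$$
As $\J$ is $P^-$, the function $r_E$ tends to infinity along a set in $\J^+$, a
contradiction.

(i) \textsc{Only If part.} Property (BU) contains (T4) and (T5), so (U0) and (U2) hold.
Condition (U1) follows from Lemma~\ref{lem:rows}(i) and Theorem~\ref{thm:hump}(ii).

\textsc{If part.} We know that (T5) holds. By (T4), it suffices to consider
$\bm{x}\in c_0^b(X,\I)$. Let $\bm{y}^j$ be obtained from $\bm{x}$ by replacing with $0$
the terms indexed by
$$
\{k:k<j\text{ or }\|x_k\|>2^{-j}\}\in\I.
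$$
By (T5), $\bm{x}-\bm{y}^j\in\dom(A)$ and $\Jlim A(\bm{x}-\bm{y}^j)=0$. Hence, for all $n$
and $j$,
$$
\limsup_{p,q\to\infty}\Big\|\sum\nolimits_{p\le k\le q}A_{n,k}x_k\Big\|
\le2^{-j}\rho(n,\omega).
$$
So $\bm{x}\in\dom(A)$, and therefore $\bm{y}^j\in\dom(A)$. If
$A\bm{x}\notin c_0(Y,\J)$, then Lemma~\ref{lem:converse}, with $E=\omega$ and
$\delta_j=2^{-j}$, gives $S\in\J^+$ with $\nu(S,\omega)=\infty$, contrary to (U1).

(ii) Every $\I$-convergent sequence is the sum of a bounded sequence with the same
$\I$-limit and a sequence with support in $\I$. So (UU) is equivalent to (BU) and
(T5$^\sharp$). Since (T5$^\sharp$) implies (T5), the claim follows from what we have
proved.

(iii) The conditions are necessary by (i) and Theorem~\ref{thm:old}(i). Conversely, (T1)
implies (U1), so they give (BU). Then (T1)--(T5) hold, and Theorem~\ref{thm:old}(i)
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
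Take $f:S\to\omega$ from Lemma~\ref{lem:P}(iii). In the matrices below, the rows with
$n\notin S$ are zero.

(i) Define
\begin{equation}\label{eq:diff}
A_n\bm{x}:=(f(n)+1)(x_{2n}-x_{2n+1})\qquad(n\in S).
\end{equation}
If $\bm{x}$ converges and $\eps>0$, then $f$ is finite-to-one on
$\{n:|A_n\bm{x}|>\eps\}$, so this set is in $\J$. Thus $A$ has (UU) for $(\Fin,\J)$. Now
let $\I:=\{E:\{\lfloor k/2\rfloor:k\in E\}\in\J\}$. Conditions (T3$^\sharp$) and (T4) are
clear. If the support of $\bm{x}$ is in $\I$, then that of $A\bm{x}$ is in $\J$, which
gives (T5$^\sharp$). Finally, let $x_{2n}:=1/(f(n)+1)$ for $n\in S$, and $x_k:=0$
otherwise. As the fibers of $f$ are in $\J$, we have $\bm{x}\in c_0^b(\mathbf{R},\I)$.
But $A\bm{x}=\bm{1}_S\notin c_0(\mathbf{R},\J)$.

(ii) Write $z=(z',z'')$ for $z\in c_0\oplus_\infty c$, and fix an infinite set
$\{e_0<e_1<\cdots\}\in\I$. For $n\in S$ and $j=f(n)$, put
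$$
A_n\bm{x}:=x'_{e_{2j}}(n)-x'_{e_{2j+1}}(n),\qquad
B_n\bm{x}:=x''_{e_{2j}}(n)-x''_{e_{2j+1}}(n).
$$
In both matrices the rows have finite support, sum $0$, and group norm at most $2$, and
each column is supported on a set in $\J$. So (T1)--(T4) and (U0) hold. For every
$\bm{x}\in X^\omega$, the sequence $A\bm{x}$ tends to $0$ along each infinite fiber of
$f$, hence $\Jlim A\bm{x}=0$. Thus $A$ has (BB) and (UU). On the other hand, if
$x_{e_{2j}}=(0,\bm{1}_\omega)$ for all $j$ and the other terms vanish, then
$B\bm{x}=\bm{1}_S$. So $B$ fails (BU). The isometry $W_N$ exchanges $z'(n)$ and $z''(n)$
for all $n\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
The \textsc{If part} and the formula for $L_k$ are clear. Suppose that $A$ maps
$c(X,\I)$ into $c(Y,\J)$, and put $L_kx:=\Jlim_nA_{n,k}x$. A $\J$-convergent sequence
cannot tend to infinity in norm along a set in $\J^+$. Hence $A$ satisfies
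(U2$^\sharp$), by Lemmas~\ref{lem:rows}(iii) and~\ref{lem:supp}. Fix $E\in\I$. Since $\J$
is $P^-$, it follows that $\{n:r_E(n)\le j\}\in\J^+$ for some $j$. Therefore $L_k=0$ for
all $k\in E$ with $k>j$. As $\I$ is tall, only finitely many $L_k$ are nonzero.

The matrix $(A_{n,k}-L_k)$ thus also maps $c(X,\I)$ into $c(Y,\J)$. It satisfies (U0),
and it satisfies (T4) for some $T$. It satisfies (U2$^\sharp$) as above, and (U1) by
Lemma~\ref{lem:rows}(i) and Theorem~\ref{thm:hump}(ii). Now apply
Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exh}]
It is enough to show that (P1) implies (U1), that (P2) implies (U2), that (P2$^\sharp$)
is equivalent to (U2$^\sharp$), and that (BU) implies (P1) and (P2).

If $F$ is finite and $\varphi(F)>\Phi(E,t)$, then $\|A_{F,E}\|\le t$. Singletons have
positive submeasure. For $S\in\J^+$ there is $\delta>0$ such that, for every $m$, we have
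$\varphi(S\cap[m,p])>\delta$ for large $p$. The first two implications follow.

Assume (P2$^\sharp$), and fix $E\in\I$. Each $n$ lies outside $\Gamma(E_{\ge k})$ for
large $k$, so $r_E(n)<\infty$. If $r_E\to\infty$ along $S$, then every
$\Gamma(E_{\ge k})$ contains a tail of $S$, so $S\in\J$. Conversely, suppose that $r_E$
takes finite values and $\varphi(\Gamma(E_{\ge k}))>\delta>0$ for all $k$. Pick finite
sets $F_k\subseteq\Gamma(E_{\ge k})$ with $\varphi(F_k)>\delta$. Then
$\min F_k\to\infty$, so $\bigcup_kF_k\in\J^+$, and $r_E\to\infty$ along this union.

Lastly, assume (BU), and suppose that (P1) or (P2) fails. We claim that there are
$E\subseteq\omega$, $\delta,t>0$, sequences $\bm{u}^j\in\mathscr{B}(E_{\ge j})$, and
finite sets $F_j$ such that
$$
\varphi(F_j)>\delta,\qquad
\|A_n\bm{u}^j\|>t\ \text{ if }n\in F_j,\qquad
\|A_n\bm{u}^j\|\le2^{-j}\ \text{ if }n\le j,
$$
and either $E\in\I$, or $\|\bm{u}^j\|\le2^{-j}$ for all $j$. If (P2) fails, there are
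$E\in\I$ and $\delta,t>0$ with $\Phi(E_{\ge k},t)>\delta$ for all $k$. By
Lemma~\ref{lem:rows}(ii), some $k\ge j$ satisfies $\|A_{n,E_{\ge k}}\|\le2^{-j}$ for all
$n\le j$, and we let $\bm{u}^j$ be a witness for this $k$. If (P1) fails, there is
$\delta>0$ with $\Phi(\omega_{\ge k},k)>\delta$ for all $k$. By Lemma~\ref{lem:rows}(i),
some $k\ge2^j$ satisfies $\|A_{n,\ge k}\|\le2^{-j}k$ for all $n\le j$. We let $\bm{u}^j$
be a witness divided by $k$, with $E=\omega$ and $t=1$. In both cases $F_j$ exists by
lower semicontinuity.

Choose $j_0<j_1<\cdots$ with $2^{-j_0}<t/4$, as follows. The set
$H_i:=\{n:\|\sum_{l<i}A_n\bm{u}^{j_l}\|>t/4\}$ is in $\J$. Take $j_i$ above the sets
$F_{j_l}$ and the supports of $\bm{u}^{j_l}$, $l<i$, and such that
$\varphi(H_i\setminus[0,j_i))<\delta/2$. Since $2^{-j_i}<t$, we have $\min F_{j_i}>j_i$,
and so $\varphi(F_{j_i}\setminus H_i)>\delta/2$. The sequence
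$\bm{x}:=\sum_i\bm{u}^{j_i}$ is in $c_0^b(X,\I)$, and
$$
\|A_n\bm{x}\|>t-t/4-\sum\nolimits_{l>i}2^{-j_l}>t/2
\quad\text{for all }n\in F_{j_i}\setminus H_i.
$$
As $\bigcup_i(F_{j_i}\setminus H_i)\in\J^+$, this contradicts (BU).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
We apply Theorem~\ref{thm:exh} with $\varphi=\psi$.

\emph{Step 1: \textup{(Z1)} is equivalent to \textup{(P2$^\sharp$)}.} By lower
semicontinuity, (Z1) extends to infinite sets $E$, and then it gives (P2$^\sharp$). If
(Z1) fails, there are $\eps>0$ and finite sets $G_j$ with $\psi(G_j)\le2^{-j}$ and
$\psi(\Gamma(G_j))>\eps$. Then $E:=\bigcup_jG_j\in\Z$ and $\min G_j\ge2^j-1$, so
(P2$^\sharp$) fails.

\emph{Step 2: \textup{(Z1)} implies \eqref{eq:tight}.} Take $\eps,\delta$ as in (Z1) and
an integer $q\ge1/\delta$. Form a random set $E$ by choosing, uniformly and
independently, one point from each interval $[iq,(i+1)q)$ with $i\ge1$. We always have
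$\psi(E)\le1/q$, hence $\psi(\Gamma(E))\le\eps$. If $|R_n|\ge2q$, the probability that
$E$ misses $R_n$ is
$$
\prod_{i\ge1}\Big(1-\frac{|R_n\cap[iq,(i+1)q)|}{q}\Big)\le e^{-1}<\frac12.
$$
Taking the expectation of $|\Gamma(E)\cap[0,N)|$, we get
$|\{n<N:|R_n|\ge2q\}|\le2\eps N$ for all $N$. This proves \eqref{eq:tight}, which forces
every $R_n$ to be finite.

\emph{Step 3: under \eqref{eq:tight}, \textup{(Z2)} is equivalent to \textup{(P1)}.} Let
$\bm{x}\in\mathscr{B}(\omega_{\ge M})$. If $|R_n|\le r$ and $\|A_n\bm{x}\|>rM$, then
$\|A_{n,k}x_k\|>M$ for some $k\ge M$. Hence, for all $l\ge rM$,
$$
\Phi(\omega_{\ge l},l)\le\Phi(\omega_{\ge M},rM)
\le\psi(\{n:|R_n|>r\})+\sup\nolimits_N\sigma(r,M,N)/N,
$$
and (Z2) implies (P1). Conversely, fix $r,M,N$. Only finitely many columns contribute to
$\sigma(r,M,N)$, so some $\bm{x}\in\mathscr{B}(\omega_{\ge M})$ attains all the maxima in
its definition. Let $G$ be the set of $n<N$ such that $|R_n|\le r$ and
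$\|A_{n,k}x_k\|>M$ for some $k$. Then $\sigma(r,M,N)\le r|G|$. Multiply the $x_k$ by
independent random signs $\xi_k$. Since $\max\{\|a+b\|,\|a-b\|\}\ge\|b\|$, each $n\in G$
satisfies $\|\sum_k\xi_kA_{n,k}x_k\|>M$ with probability at least $1/2$. So some choice
of signs works for at least half of $G$, and
$\sigma(r,M,N)/N\le2r\,\Phi(\omega_{\ge M},M)$. Thus (P1) implies (Z2).

\emph{Step 4: finite dimension.} Clearly (Z2$'$) implies (P1). Conversely, assume (UU).
Fix a basis $z_1,\ldots,z_d\in S_X$ and $C>0$ such that $\|L\|\le C\max_i\|Lz_i\|$ for
all linear $L:X\to Y$. Given $\eps>0$, choose $r$ with $\psi(\{n:|R_n|>r\})\le\eps$, and
then $M$ with $\sup_N\sigma(r,M,N)/N\le\eps/d$. The set of $n$ such that $|R_n|\le r$ and
$\|A_{n,k}\|>CM$ for some $k\ge M$ has submeasure at most $\eps$. The set of $n$ such
that $\|A_{n,k}\|>CM$ for some $k<M$ is in $\Z$, by (U0). Hence some tail of
$\{n:\sum_k\|A_{n,k}\|>rCM\}$ has submeasure at most $3\eps$. The finitely many earlier
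rows have $\sum_k\|A_{n,k}\|<\infty$, so they are removed by raising the threshold. This
proves (Z2$'$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
\textsc{If part.} By Theorem~\ref{thm:main}, it suffices to show that (T1$^\flat$) and
(U1) are equivalent. The first implies the second, because every $S\in\J^+$ meets $J_0$
in an infinite set. Suppose that (U1) holds and (T1$^\flat$) fails. Then the sets
$S_j:=\{n:\|A_{n,\ge j}\|>j\}$ decrease and belong to $\J^+$. Choose $S\in\J^+$ with all
$S\setminus S_j$ finite. Since $\J$ is rapid$^+$, there is
$S'=\{s_0<s_1<\cdots\}\subseteq S$ in $\J^+$ with $s_i\in S_{4^i}$ for all $i$.

Fix $k\le m\le p$, and let $V$ be the space of finitely supported sequences in $X$ which
vanish below $k$. For $m\le i\le p$, the map $A_{s_i}$ has norm greater than $4^i$ on
$V$. Lemma~\ref{lem:plank}, with $\lambda_i=2^{m-i-1}$ and $\theta=4^{m-1}$, gives
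$\|A_{\{s_m,\ldots,s_p\},\omega_{\ge k}}\|\ge4^{m-1}$. So $\nu(S',\omega)=\infty$, a
contradiction.

\textsc{Only If part.} Let $\I=\Fin$ and $T=0$, so that (BU) and (UU) coincide. If $\J$
is not $P^+$, define $A$ by \eqref{eq:diff}, with $f$ from Lemma~\ref{lem:P}(ii). As
before, $A$ has (BU). It fails (T1$^\flat$), since $\|A_{n,\ge k}\|=2f(n)+2$ for all
$n\in S_{\ge k}$.

If $\J$ is not rapid$^+$, we use Euclidean blocks, as in \cite{ACKL}; see also
\cite{CL,DV}. Let $S$ and $h$ witness the failure, and put
$I_j:=S\cap[h(j^2),h((j+1)^2))$ for $j\ge1$. Suppose that
$\{s_0<s_1<\cdots\}\subseteq\bigcup_jI_j$ has at most $j$ points in each $I_j$. If
$s_i\in I_j$, then $i\le j^2$, so $s_i\ge h(i)$. Consequently, every subset of $S$ with
at most $j$ points in $I_j$ for all large $j$ belongs to $\J$.

Split $\omega$ into consecutive intervals $K_j$ of length $2^{|I_j|}$. Identify $K_j$
with $\{-1,1\}^{I_j}$, and let $\chi_n$, $n\in I_j$, be the coordinate functions. Put
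$$
A_n\bm{x}:=\frac{\sqrt j}{|K_j|}\sum_{k\in K_j}\chi_n(k)x_k\qquad(n\in I_j),
$$
and let the other rows be zero. All row sums vanish. Bessel's inequality gives
$\sum_{n\in I_j}|A_n\bm{x}|^2\le j\max_{k\in K_j}|x_k|^2$. So, for $\bm{x}\in c_0$ and
$\eps>0$, the set $\{n:|A_n\bm{x}|>\eps\}$ has at most $j$ points in $I_j$ for large $j$.
Thus $A$ has (BU). But, for every $k$, we have $\|A_{n,\ge k}\|=\sqrt j$ on $I_j$ for
large $j$, so (T1$^\flat$) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T6}]
Let $\J$ be weakly selective, and assume (T5) and (T6$^\flat$). Suppose that
$S:=\{n:\|A_{n,E}\|>\eps\}\in\J^+$ for some $E\in\I$ and $\eps>0$. Replace the columns
outside $E$ by zero. The new matrix satisfies (T3$^\natural$) by
Lemma~\ref{lem:rows}(ii). Lemma~\ref{lem:single}, with $\K=\J$, gives $S'\in\J^+$ and a
bounded $\bm{x}$ such that $\liminf_{n\in S'}\|A_n(\bm{x}\bm{1}_E)\|\ge\eps$. This
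contradicts (T5).

Now let $f:S\to\omega$ witness that $\J$ is not weakly selective, and fix an infinite set
$E=\{e_0<e_1<\cdots\}\in\I$. With $X=\ell_1$, put $A_n\bm{x}:=x_{e_{f(n)}}(n)$ for
$n\in S$, and let the other rows be zero. Conditions (T3$^\natural$) and (T6$^\flat$)
hold, and (T6) fails because $\|A_{n,E}\|=1$ on $S$. If $\bm{x}$ is bounded, then so is
$A\bm{x}$, and $\{n:|A_n\bm{x}|>\eps\}$ has at most $\|\bm{x}\|/\eps$ points in each
fiber of $f$. This set is a finite union of sets on which $f$ is injective, so it is in
$\J$. Hence $A$ has (BB).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:questions}]
(i) \textsc{If part.} Let $\eta:=\Jsup_n\|A_{n,\omega}\|$. Every $\bm{x}$ in $S_X$
satisfies $\Jsup_n\|A_n\bm{x}\|\le\eta$, so we may assume $\eta>0$. Let $t_j$ increase
strictly to $\eta$, and put $S_j:=\{n:\|A_{n,\omega}\|>t_j\}\in\J^+$. Consider the ideal
$$
\K:=\{G\subseteq\omega:G\cap S_j\in\J\text{ for some }j\}.
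$$
Our hypothesis, applied to $(G\cap S_j)$ for $G\in\K^+$, shows that
Lemma~\ref{lem:single} can be used. For the resulting $S'$ and $\bm{x}$, and for $t<t_j$,
we have $\|A_n\bm{x}\|>t$ for all but finitely many $n$ in $S'\cap S_j\in\J^+$. Hence
$\Jsup_n\|A_n\bm{x}\|=\eta$.

\textsc{Only If part.} Given $(S_j)$ and $f$, let $X=\ell_1$ and $Y=\mathbf{R}$. For
$n\in S_0$, put
$$
w(n):=\sup\{1-2^{-j-1}:n\in S_j\}\quad\text{and}\quad A_n\bm{x}:=w(n)\,x_{f(n)}(n),
$$
and let the other rows be zero. The hypotheses of (SH) hold, and
$\Jsup_n\|A_{n,\omega}\|=1$. Take $\bm{x}$ as in (SH), and let
$S:=\{n\in S_0:|x_{f(n)}(n)|>1/2\}$. Each $x_k$ has norm $1$ in $\ell_1$, so $f$ is
injective on $S$. For $j\ge1$, the set $S\cap S_j$ contains
$\{n:|A_n\bm{x}|>1-2^{-j}\}\in\J^+$.

(ii) \textsc{If part.} We adapt an argument used in \cite[Section 3]{DV} for continuous
seminorms on Fr\'echet spaces. Suppose that all the sets
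$S_j:=\{n:T_n\text{ is unbounded on }M_j\}$ are in $\J^+$. They decrease and have empty
intersection. Choose $S\subseteq S_0$ in $\J^+$ with all $S\setminus S_j$ finite. Then
$S$ is the union of the finite sets $F_j:=S\cap(S_j\setminus S_{j+1})$.

On $M_j$, the maps $T_n$ with $n\in F_j$ are unbounded, and those with
$n\in\bigcup_{l<j}F_l$ are bounded. So Lemma~\ref{lem:plank} and a rescaling allow us to
choose recursively $x_j\in M_j$ with $\|x_j\|\le2^{-j}$ and
$$
\|T_nx_j\|\le2^{-j}\ \text{ if }n\in\bigcup_{l<j}F_l,\qquad
\|T_nx_j\|\ge j+1+\Big\|\sum_{l<j}T_nx_l\Big\|\ \text{ if }n\in F_j.
$$
Let $x:=\sum_jx_j$. For $n\in F_j$, the series $\sum_{l>j}x_l$ converges in $M_{j+1}$,
where $T_n$ is continuous. Hence $\|T_nx\|\ge j$. Thus $\|T_nx\|\to\infty$ along $S$, a
contradiction.

\textsc{Only If part.} Suppose that $\J$ is not $P^+$, and take $f:S\to\omega$ from
Lemma~\ref{lem:P}(ii). Fix a Hamel basis of $\ell_2$ consisting of unit vectors, and
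distinct members $v_{n,i}$ of it, for $n,i\in\omega$. Let $g_n$ be the linear functional
which satisfies $g_n(v_{n,i})=i$ for all $i$ and vanishes on the other basis vectors.
Each $g_n$ is unbounded, and for each $v\in\ell_2$ only finitely many $g_n(v)$ are
nonzero. Let $X:=c_0(\ell_2)$ and $M_j:=\{\bm{x}\in X:x_k=0\text{ for }k<j\}$. Put
$T_n\bm{x}:=g_n(x_{f(n)})$ for $n\in S$, and $T_n:=0$ otherwise. Since $f(n)<n$, the map
$T_n$ vanishes on $M_n$. For each $\bm{x}$, the function $f$ is finite-to-one on
$\{n:T_n\bm{x}\ne0\}$, so this set is in $\J$. But $T_n$ is unbounded on $M_j$ whenever
$f(n)\ge j$, so (LM) fails.

It remains to check the examples. The condition in (i), applied to constant sequences
$(S_j)$, gives weak selectivity. So it fails for $\mathcal{ED}_{\mathrm{fin}}$. For
$\emptyset\times\Fin$, each $S_j$ has an infinite vertical section $C_j$, and $f$ is
finite-to-one on $C_j$. Hence we can recursively choose infinitely many points from each
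$C_j$, all with distinct values of $f$. Finally, the sets $\omega_{\ge j}\times\omega$
show that this ideal is not $P^+$.
\end{proof}

\section{Closing remarks}

In the proof of Theorem~\ref{thm:main}, condition (T4) serves only to subtract the limit.
Hence, if $\J$ is a $P^-$-ideal, then $A$ maps $c_0(X,\I)$ into $c_0(Y,\J)$ exactly when
(U0), (U1), and (U2$^\sharp$) hold. For these ideals, this answers the first concluding
question of \cite{CL}. Theorem~\ref{thm:cons} answers the unbounded half of the second
one when $\I$ is tall. We have not treated matrices which fail to preserve limits on
bounded domains or for nontall $\I$.

The counterexample in Theorem~\ref{thm:T6} is infinite dimensional, and this cannot be
avoided. Indeed, the Schur theorem holds for the dual filter of $\Fin\times\Fin$
\cite{ACKL}, so for this ideal (T5) implies (T6) for real matrices. We make no claim on
the exact range of that implication in the scalar case.

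\end{document}
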